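\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{noitemsep}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ssc}{\mathrm{sc}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sha}{Sha}

\theoremstyle{plain}
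\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Splitting torsors by genus $1$ curves and abelian torsors\\ over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Over a global field of characteristic $p>0$, every torsor under a connected reductive group is split by a torsor under an abelian variety of dimension $\max(1,(p-1)/2)$, hence by a genus $1$ curve when $p$ is $2$ or $3$. Over an arbitrary global field, every torsor under an absolutely almost simple group is split by a genus $1$ curve. The proofs combine Poitou--Tate duality with smoothings of totally degenerate curves, which in positive characteristic are supplied by additive polynomials.
\end{abstract}

\section{Introduction}

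\paragraph{Splitting Brauer classes by genus $1$ curves.}
An integral variety $Y$ over a field $k$ \emph{splits} a Brauer class or a torsor if that object becomes trivial over $k(Y)$. Clark and Saltman asked whether each Brauer class is split by some genus $1$ curve. The answer is yes in index at most $5$, by work of Swets and de Jong--Ho (see \cite{dJH}), and for several families of cyclic algebras, by Antieau--Auel \cite{AA}. It is no in general, by Reichstein--Scavia \cite{RS}. Ho and Lieblich \cite{HL} showed that a torsor under an abelian variety always suffices, but the examples of \cite{RS} show that over general fields its dimension cannot be bounded. Recently Antieau, Auel and Scavia \cite{AAS} gave a positive answer over number fields. They apply the fibration method, together with a theorem of Demeio, to a Hilbert scheme of elliptic normal curves.

\paragraph{The question of Ofek, Reichstein and Scavia.}
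A Brauer class is represented by a $\PGL_n$-torsor. Ofek, Reichstein and Scavia \cite[Question 1.7]{ORS} extended the problem to other groups: given a torsor $X$ under a smooth connected affine group and an integer $g\geq1$, is $X$ split by a torsor under a $g$-dimensional abelian variety? They found counterexamples over iterated Laurent series fields \cite[Theorem 1.8]{ORS}. In view of \cite{AAS}, global fields are the place to look for positive results.

Over a global field, the passage from $\PGL_n$ to all reductive groups brings a new difficulty. If $Y$ is a torsor under an abelian variety $A$ of dimension $g$, then $\ker(\Br(k)\to\Br(k(Y)))$ is a quotient of $\Pic(Y_{\kbar})^{\Gamma_k}$. It is therefore generated by at most $\operatorname{rank}A(k)+2g+4g^2$ elements. Taking the groups $\PGL_2^r$ with $r\to\infty$, one sees that a positive answer for all semisimple groups, with $k$ and $g$ fixed, forces the ranks of $g$-dimensional abelian varieties over $k$ to be unbounded.

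\paragraph{Main results.}
Our first theorem answers the question for reductive groups over global function fields, with a value of $g$ that depends only on the characteristic. Put
\[
g(2)\coloneqq1,\qquad g(p)\coloneqq (p-1)/2\quad\text{for $p$ odd}.
\]

\begin{theorem}\label{thm:reductive}
Let $k$ be a global field of characteristic $p>0$, let $G$ be a connected reductive $k$-group, and let $X$ be a $G$-torsor over $k$. Then $X$ is split by a torsor under an abelian variety of dimension $g(p)$. In particular, if $p\in\{2,3\}$, then $X$ is split by a genus $1$ curve.
\end{theorem}

By taking products, a single such variety splits any finite collection of torsors or Brauer classes. We deduce Theorem~\ref{thm:reductive} from a statement about Brauer classes over extensions of $k$. If $L$ is an \'etale $k$-algebra, we say that a geometrically integral $k$-variety $Y$ splits $\alpha\in\Br(L)$ when $\alpha$ vanishes in $\Br(L\otimes_kk(Y))$.

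\begin{theorem}\label{thm:brauer}
Let $k$ be a global field of characteristic $p>0$, and let $L$ be an \'etale $k$-algebra of any degree. Every $\alpha\in\Br(L)$ is split by a torsor under an abelian variety of dimension $g(p)$ over $k$.
\end{theorem}

For simple groups, genus $1$ curves suffice over every global field.

\begin{theorem}\label{thm:simple}
Let $k$ be a number field or a global function field, and let $G$ be an absolutely almost simple $k$-group. Every $G$-torsor over $k$ is split by a genus $1$ curve.
\end{theorem}

The case of $\PGL_n$ over a number field is \cite[Theorem 1.1]{AAS}. Our argument does not use Demeio's theorem. On the other hand, it does not give the finer results of \cite{AAS} on elliptic normal curves.

A reductive group is the twist of its quasi-split inner form by a torsor under the adjoint group. Applying the theorems to this torsor gives the following.

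\begin{corollary}
Let $G$ be a connected reductive group over a global field $k$. Assume that $G$ is absolutely almost simple or that $\operatorname{char}(k)\in\{2,3\}$. There is a genus $1$ curve $C$ over $k$ such that $G_{k(C)}$ is quasi-split. In particular, $C$ maps to every variety of parabolic subgroups of $G$.
\end{corollary}

We do not settle the Clark--Saltman question for cyclic algebras over arbitrary fields, which is discussed in \cite{AAS}. We also do not know whether genus $1$ curves suffice in Theorem~\ref{thm:reductive} when $p\geq5$. As explained above, an analogue of Theorem~\ref{thm:reductive} over a number field, for any fixed $g$, would imply the unboundedness of ranks in dimension $g$.

\paragraph{Proof sketch of Theorem~\ref{thm:reductive}.}
Arithmetic duality for tori reduces Theorem~\ref{thm:reductive} to Theorem~\ref{thm:brauer}. To prove the latter, we write $\alpha$ as the Tate pairing of a point $D\in A(L)$ with a torsor under the dual abelian variety $A^\vee$. This description of relative Brauer groups goes back to Lichtenbaum; see \cite{CK}. There are three steps.
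\begin{itemize}
\item[(i)] At a place where $A$ is totally degenerate, the local invariants of the pairing can be prescribed by controlling the position of $D$ in the component group.
\item[(ii)] For $u\in L^\times$, the curve $z^p-z=x+y$, $xy=\lambda\mu$ has an $L$-point with $x=\lambda u$ and $y=\mu/u$ as soon as $\lambda u$ and $\mu/u$ have the form $z^p-z$. These conditions are \emph{additive} in $\lambda,\mu\in k$. After replacing $u$ by a $p$-power of itself, we can solve them with two free parameters, whatever the degree of $L$. For small $\lambda$ and $\mu$ the curve degenerates, and the valuations of $u$ determine the position of the point.
\item[(iii)] The obstruction to passing from local to global torsors lies in a Tate--Shafarevich group. Conditions at two auxiliary places bound its exponent in terms of $p$ and $L$ alone. This suffices because $\Br(L)$ is divisible.
\end{itemize}

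Smoothing a degenerate curve is also the idea behind Artin's $n$-gon; see \cite[Proposition 2.9]{AAS}. The curves in (ii) are those attached to Kloosterman sums, and Lemma~\ref{lem:inertia} is an explicit form of their known local monodromy \cite{Katz}. Additive polynomials were used to produce many points over function fields by Concei\c{c}\~ao \cite{Con} and Pries--Ulmer \cite{PU}. Curves with points over a prescribed extension are studied by Liu--Lorenzini \cite{LL}. Step (iii) uses Kummer theory in the manner of Bashmakov and Ribet \cite{Ribet}; compare \cite{Jossen}.

Section~\ref{sec:curves} treats the curves in (ii), and Section~\ref{sec:main} proves Theorems~\ref{thm:reductive} and~\ref{thm:brauer}. Section~\ref{sec:simple} proves Theorem~\ref{thm:simple}, using plane cubics in place of Kloosterman curves and the Rost invariant in place of the global reduction to tori.

\paragraph{Notation.}
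We write $\kbar$ for a separable closure of $k$ and $\Gamma_k$ for $\Gal(\kbar/k)$. A genus $1$ curve is smooth, projective and geometrically connected. Cohomology is fppf cohomology, and $R_{L/k}$ is Weil restriction. For a global field $k$, the group $\Sha^i(k,-)$ consists of the classes that vanish at every place. We use the same letter for a finite place and its normalized valuation. A place of an \'etale algebra is a place of one of its factors.

\section{Kloosterman curves}\label{sec:curves}

\subsection{The abelian varieties \texorpdfstring{$A_q$}{Aq}}

Let $k$ be a field of characteristic $p>0$, let $q\in k^\times$, and write $g=g(p)$. Let $Z_q$ be the smooth projective model of the affine curve
\begin{equation}\label{eq:curve}
z^p-z=x+y,\qquad xy=q.
\end{equation}
It is an Artin--Schreier cover of the $x$-line, totally ramified at $x=\infty$ and $x=0$, and it has genus $p-1$. Call the two ramification points $O$ and $O'$. The curve has automorphisms
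\[
\sigma(x,y,z)=(x,y,z+1),\qquad \iota(x,y,z)=(-y,-x,-z),
\]
with $\iota\sigma\iota=\sigma^{-1}$, $\sigma O=O$ and $\iota O=O'$.

Let $J_q$ be the Jacobian of $Z_q$. Since $Z_q/\sigma$ is rational, $1+\sigma+\dots+\sigma^{p-1}$ vanishes on $J_q$. Thus $\bZ[\zeta_p]$ acts on $J_q$, with $\zeta_p$ acting as $\sigma$. Define
\[
\pi\coloneqq\begin{cases}1&\text{if $p=2$,}\\ 1+\iota&\text{if $p$ is odd,}\end{cases}
\qquad A_q\coloneqq\pi(J_q),\qquad \cO\coloneqq\bZ[\zeta_p+\zeta_p^{-1}].
\]
The ring $\cO$ commutes with $\pi$, so it acts on $A_q$.

If $p=2$, then $A_q$ is an elliptic curve. If $p$ is odd, then $A_q$ is isogenous to the Jacobian of $Z_q/\iota$. In the coordinates $t=z^2$ and $s=x-y$, this quotient is
\begin{equation}\label{eq:hyperelliptic}
s^2=t(t^g-1)^2-4q.
\end{equation}
The right side has degree $2g+1$ and derivative $1-t^g$, so it is separable. In all cases, therefore, $\dim A_q=g=\operatorname{rank}_{\bZ}\cO$. It follows that $T_\ell A_q$ is free of rank $2$ over $\cO\otimes\bZ_\ell$ for each prime $\ell\neq p$.

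\subsection{Degeneration at the zeros of \texorpdfstring{$q$}{q}}

Let $K$ be a local field of characteristic $p$ with valuation $v$, and suppose that $m\coloneqq v(q)>0$. The equation $x^2-(z^p-z)x+q=0$ defines a model of $Z_q$ which is a double cover of the projective $z$-line. Its special fiber consists of two projective lines, meeting at the $p$ nodes $x=y=0$, $z=i$, for $i\in\bF_p$. \'Etale locally at each node, the model is $xy=q$.

Resolving the nodes gives a regular semistable model. Its dual graph has two vertices joined by $p$ paths of length $m$. In particular, $J_q$ has split toric reduction.

\begin{lemma}\label{lem:character}
Let $(c_i)_{i\in\bF_p}$ be integers with sum zero. There is a homomorphism $\chi\colon\Pic(Z_q)\to\bZ/m\bZ$, continuous on $J_q(K)$, such that $\chi(O)=\chi(O')=0$ and
\[
\chi(P)=c_i\,v\bigl(N_{K(P)/K}\,x(P)\bigr)
\]
for every closed point $P$ that reduces to the node $z=i$.
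\end{lemma}

\begin{proof}
Number the components along the $i$th path as $C_{i,0},\dots,C_{i,m}$, so that $\operatorname{div}(x)=\sum_j jC_{i,j}$ above a neighborhood of the $i$th node. The end components do not depend on $i$. Set $h(C_{i,j})\coloneqq c_ij\in\bZ/m\bZ$. This is well defined, since it is zero at both ends.

For every component $C'$ we have $\sum_Ch(C)(C\cdot C')=0$. At an interior vertex this holds because $h$ is linear along the path, and at the two ends it holds because $\sum c_i=0$. Hence
\[
\chi(\mathfrak d)\coloneqq\sum_Ch(C)\,(\overline{\mathfrak d}\cdot C),
\]
where $\overline{\mathfrak d}$ is the closure of a divisor $\mathfrak d$, vanishes on principal divisors. On $J_q(K)$ it factors through the component group of the N\'eron model \cite[\S9.6]{BLR}, so it is continuous.

The closures of $O$ and $O'$ meet only the end components. For $P$ as in the statement, $\sum_jj\,(\overline P\cdot C_{i,j})=\overline P\cdot\operatorname{div}(x)=v(N_{K(P)/K}\,x(P))$.
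\end{proof}

\begin{lemma}\label{lem:p-torsion}
Let $A$ be an abelian variety over $K$ with split toric reduction. Then $A(\overline K)[p^\infty]$ embeds in the component group of $A$. In particular, if $v(q)=1$, then $A_q(\overline K)[p^\infty]$ is killed by $p$.
\end{lemma}

\begin{proof}
We have $A(\overline K)=T(\overline K)/\Lambda$ for a split torus $T$ and a lattice $\Lambda\subset T(K)$; see \cite{BL}. If $t\in T(\overline K)$ and $t^{p^r}\in\Lambda$, then $t$ is both separable and purely inseparable over $K$. So $A(\overline K)[p^\infty]\subset A(K)$. The kernel of the map from $A(K)$ to the component group is the maximal compact subgroup of $T(K)$, which has no $p$-torsion. This proves the first assertion.

If $v(q)=1$, the dual graph above has $p$ spanning trees, so the component group of $J_q$ has order $p$. Since $A_q\subset J_q$, the second assertion follows.
\end{proof}

\subsection{Monodromy at a simple pole of \texorpdfstring{$q$}{q}}

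\begin{lemma}\label{lem:inertia}
Let $K$ be a local field of characteristic $p$, suppose that $v(q)=-1$, and let $\ell\neq p$ be a prime. The image of the inertia group in $\Aut(T_\ell A_q)$ contains $-1$, and its $\bZ_\ell$-span is $\End_{\cO}(T_\ell A_q)$.
\end{lemma}

\begin{proof}
We replace $K$ by the completion of its maximal unramified extension.

Suppose first that $p=2$. With $s=xz+q$, the curve $Z_q$ becomes $s^2+xs=x^3+q^2$. Its $j$-invariant is $q^{-2}$, so it has potentially good reduction. Its $3$-division polynomial is $x^4+x^3+q^2$. The roots of this polynomial are the squares of the roots of $x^4+x^3+q$, which is separable, and irreducible by its Newton polygon. Thus $\Gamma_K$ permutes the four subgroups of order $3$ transitively. Its image in $\SL_2(\bF_3)$ therefore contains the quaternion group $Q_8$.

By \cite[\S2]{ST}, the actions on $A_q[3]$ and on $T_\ell A_q$ have the same kernel. So $Q_8$ acts faithfully on $T_\ell A_q$. Its central involution has determinant $1$, hence acts as $-1$. The order $\bZ_\ell[i,j]$ of Hamilton quaternions is isomorphic to $M_2(\bZ_\ell)$, so it maps onto $\End(T_\ell A_q)$.

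Now let $p$ be odd, and choose $\theta$ with $(\theta^p-\theta)^2=4q$. Then $v(\theta)=-1/(2p)$, and the conjugates of $\theta$ are the elements $\pm\theta+i$ with $i\in\bF_p$. The field $K(\theta)$ has a unique quadratic extension, so $K'\coloneqq K(\sqrt\theta)$ is Galois of degree $4p$ over $K$.

The roots of the right side of \eqref{eq:hyperelliptic} are the $(\theta+i)^2$. Substituting $t=\theta^2+2\theta T$ and $s=(2\theta)^{p/2}W$ gives
\[
W^2=\prod_{i\in\bF_p}\Bigl(T-i-\frac{i^2}{2\theta}\Bigr).
\]
Hence the curve has good reduction over $K'$, with special fiber $W^2=T^p-T$. An element of $\Gal(K'/K)$ sending $\theta$ to $\varepsilon\theta+i$ acts on this fiber by $(T,W)\mapsto(\varepsilon T-i,\kappa W)$ with $\kappa^2=\varepsilon$, and all $4p$ such maps occur.

The Galois action on $V_\ell A_q$ is therefore generated by the automorphisms $a(T,W)=(T+1,W)$ and $b(T,W)=(-T,\sqrt{-1}\,W)$ of the special fiber. On its Jacobian they satisfy
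\[
1+a+\dots+a^{p-1}=0,\qquad bab^{-1}=a^{-1},\qquad b^2=-1.
\]
Let $R$ be the $\bZ_\ell$-algebra defined by these relations. It is a crossed product for the quadratic extension $\bZ[\zeta_p]\otimes\bZ_\ell$ of $\cO\otimes\bZ_\ell$, which is \'etale because $\ell\neq p$. So $R$ is an Azumaya algebra over a product of discrete valuation rings. In particular it is a maximal order, of rank $4g$ over $\bZ_\ell$.

The ring $\bZ[\zeta_p]$ embeds in the endomorphism ring of the Jacobian of the special fiber. Hence the center of $R$ acts faithfully on $V_\ell A_q$, and so does $R$. Thus $R$ embeds in $\End_{\cO}(T_\ell A_q)$, which is also an order of rank $4g$. By maximality they are equal.
\end{proof}

\subsection{Points from additive polynomials}

\begin{lemma}\label{lem:additive}
Let $k$ be a field of characteristic $p$, let $L$ be an \'etale $k$-algebra, and let $u_0\in L$. For all sufficiently large $r$ there are additive polynomials $a\in k[\tau]$ and $f\in L[\tau]$ such that $a'(0)\neq0$ and
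\[
f(\tau)^p-f(\tau)=a(\tau)\,u_0^{p^r}.
\]
\end{lemma}

\begin{proof}
For $u\in L$, let $H_u\subset\Ga\times R_{L/k}\Ga$ be the $k$-subgroup of pairs $(\lambda,z)$ with $z^p-z=\lambda u$. The projection $\lambda\colon H_u\to\Ga$ is finite \'etale. So the identity component $H_{u_0}^0$ is smooth, connected, unipotent and one-dimensional. It is isomorphic to $\Ga$ over the perfect closure of $k$, hence over $k^{1/p^r}$ for large $r$.

The $p^r$th power map identifies $k^{1/p^r}$ with $k$. As $L$ is \'etale, it also identifies $L\otimes_kk^{1/p^r}$ with $L$, and it sends $u_0$ to $u\coloneqq u_0^{p^r}$. Thus there is a $k$-isomorphism $\Ga\to H_u^0$. Its coordinates are the required $a$ and $f$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:reductive} and~\ref{thm:brauer}}\label{sec:main}

\subsection{Preliminaries on duality}\label{subsec:duality}

\begin{theorem}[Tate, Milne]\label{thm:local-duality}
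Let $A$ be an abelian variety over a local field $K$. The identification $A(K)=\Ext^1(A^\vee,\Gm)$ and the invariant map induce an isomorphism from $H^1(K,A^\vee)$ onto the group of continuous characters of finite order of $A(K)$.
\end{theorem}

\begin{proof}
See \cite[I.3.4, I.3.7 and III.7.8]{Milne}.
\end{proof}

\begin{theorem}[Poitou, Tate, Gonz\'alez-Avil\'es]\label{thm:PT}
Let $N$ be a finite commutative group scheme over a global field $k$, with Cartier dual $M$. Then $\Sha^2(k,N)$ and $\Sha^1(k,M)$ are dual finite groups.
\end{theorem}

\begin{proof}
See \cite[I.4.10]{Milne}, and \cite{GA,Ces} for orders divisible by the characteristic.
\end{proof}

Let $k$ be a global field and $L$ an \'etale $k$-algebra. Put $\Omega\coloneqq\Hom_k(L,\kbar)$, and let $k'$ be the smallest Galois extension of $k$ that splits $L$. Let $A$ be an abelian variety over $k$, and let $D\in A(L)$, with conjugates $D_\omega\in A(k')$ for $\omega\in\Omega$. Since $A(L)=\Ext^1_k(A^\vee,R_{L/k}\Gm)$, the point $D$ defines an extension
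\begin{equation}\label{eq:semiabelian}
1\longrightarrow R_{L/k}\Gm\longrightarrow G_D\longrightarrow A^\vee\longrightarrow0.
\end{equation}
For $n\geq1$, let $M(D,n)$ be the Cartier dual of $G_D[n]$. It is the mod $n$ realization of the $1$-motive $[\bZ^\Omega\to A]$ defined by the $D_\omega$; see \cite[\S10.2]{Deligne}. So there is an exact sequence
\begin{equation}\label{eq:M}
0\longrightarrow A[n]\longrightarrow M(D,n)\longrightarrow(\bZ/n\bZ)^\Omega\longrightarrow0.
\end{equation}
Over $k'$, its boundary map sends the basis vector $\omega$ to the Kummer class $\nu_\omega\in H^1(k',A[n])$ of $D_\omega$.

\begin{proposition}\label{prop:local-global}
Let $\alpha\in\Br(L)[n]$. Suppose that for each place $v$ of $k$ there is a continuous homomorphism $\chi_v\colon A(k_v)\to\frac1n\bZ/\bZ$ such that
\begin{equation}\label{eq:local-condition}
\chi_v(\Tr_{L_w/k_v}D)=\inv_w(\alpha)\qquad\text{for all places $w\mid v$ of $L$}.
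\end{equation}
If an integer $e$ kills $\Sha^1(k,M(D,n))$, then $e\alpha$ is split by a torsor under $A^\vee$.
\end{proposition}

\begin{proof}
For a field $F/k$, let $\partial\colon H^1(F,A^\vee)\to\Br(L\otimes_kF)$ be the boundary map of \eqref{eq:semiabelian}. By Theorem~\ref{thm:local-duality}, $\chi_v$ corresponds to a class $Y_v\in H^1(k_v,A^\vee)[n]$. The pushout of \eqref{eq:semiabelian} along the norm from $L_w$ to $k_v$ is the extension attached to $\Tr_{L_w/k_v}D$, and corestriction preserves local invariants. Hence \eqref{eq:local-condition} says that $\partial Y_v=\alpha_{L\otimes k_v}$.

Now use the sequence
\[
0\longrightarrow R_{L/k}\mu_n\longrightarrow G_D[n]\longrightarrow A^\vee[n]\longrightarrow0
\]
and the equality $H^2(F,R_{L/k}\mu_n)=\Br(L\otimes_kF)[n]$. Each $Y_v$ lifts to $H^1(k_v,A^\vee[n])$, so the image of $\alpha$ in $H^2(k,G_D[n])$ is everywhere locally trivial. By Theorem~\ref{thm:PT}, this image is killed by $e$. Therefore $e\alpha=\partial Y$ for some torsor $Y$ under $A^\vee$. As $Y$ becomes trivial over $k(Y)$, so does $\partial Y$.
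\end{proof}

\subsection{A uniform bound for the obstruction}

We keep the notation of \S\ref{subsec:duality}. Suppose that $A$ carries an action, defined over $k$, of the ring of integers $\cO$ of a number field of degree $\dim A$. Suppose also that the subgroup of $A(k')$ generated by the $D_\omega$ is stable under $\cO$. Then the subgroup $\mathcal N\subset H^1(k',A[n])$ generated by the $\nu_\omega$ is an $\cO$-submodule.

\begin{lemma}\label{lem:kummer}
Suppose that $n$ is invertible in $k$ and that the image of $\Gamma_{k'}$ spans $\End_{\cO}(A[n])$ additively. Let $\eta\in H^1(k',A[n])$ be a class which, at each place of $k'$, lies in the localization of $\mathcal N$. Then $\eta$ agrees with an element of $\mathcal N$ over $F\coloneqq k'(A[n])$.
\end{lemma}

\begin{proof}
The classes $\eta$ and $\nu_\omega$ restrict to $\Gamma_{k'}$-equivariant homomorphisms $\Gamma_F\to A[n]$. Together they cut out a finite extension $F'/F$, which is Galois over $k'$.

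Let $\gamma\in\Gal(F'/F)$ be killed by all the $\nu_\omega$. By Chebotarev's theorem, some place of $k'$ has a decomposition group generated by $\gamma$. At this place the Galois action on $A[n]$ is trivial and $\mathcal N$ localizes to zero. Hence $\eta(\gamma)=0$. It follows that $\eta|_{\Gamma_F}=h\circ\Phi$, where
\[
\Phi\coloneqq(\nu_\omega)_\omega\colon\Gamma_F\longrightarrow A[n]^\Omega
\]
and $h\colon\operatorname{im}\Phi\to A[n]$ is an equivariant homomorphism.

By hypothesis, $h$ is a map of modules over $R\coloneqq\End_{\cO}(A[n])\cong M_2(\cO/n\cO)$. The ring $\cO/n\cO$ is self-injective. By Morita equivalence, $A[n]$ is an injective $R$-module with endomorphism ring $\cO/n\cO$. So $h$ extends to $A[n]^\Omega$, and $\eta|_{\Gamma_F}=\sum a_\omega\nu_\omega|_{\Gamma_F}$ for some $a_\omega\in\cO$.
\end{proof}

\begin{proposition}\label{prop:sha-bound}
Let $k$ have characteristic $p>0$, and let $n\geq1$. Assume:
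\begin{itemize}
\item[{\em (a)}] for each prime power $\ell^a$ dividing $n$, with $\ell\neq p$, the image of $\Gamma_{k'}$ in $\End_{\cO}(A[\ell^a])$ contains $-1$ and spans this ring additively;
\item[{\em (b)}] the group $A(\kbar)[p^\infty]$ is killed by $p$.
\end{itemize}
Then $\Sha^1(k,M(D,n))$ is killed by $2p[k':k]$.
\end{proposition}

\begin{proof}
By restriction and corestriction, it suffices to show that $2p$ kills $\Sha^1(k',M(D,n))$. We may assume that $n$ is a prime power. Since $\Sha^1(k',\bZ/n\bZ)=0$, the sequence \eqref{eq:M} shows that every element of this group comes from a class $\eta\in H^1(k',A[n])$ which is everywhere locally in $\mathcal N$. We must prove that $2p\eta\in\mathcal N$.

Suppose that $p\nmid n$. By Lemma~\ref{lem:kummer}, after subtracting an element of $\mathcal N$ we have $\eta\in H^1(\Gal(F/k'),A[n])$. This group is killed by $2$, because $\Gal(F/k')$ has a central element acting as $-1$.

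Suppose that $n$ is a power of $p$, and fix one place $v$ of $k'$. After subtracting an element of $\mathcal N$, the $A[n]$-torsor $\eta$ has a point over $k'_v$. Every finite subextension of $k'_v/k'$ is separable, so the torsor has a point over $\kbar$. Thus $\eta$ comes from the Galois cohomology group $H^1(\Gamma_{k'},A[n](\kbar))$, which is killed by $p$ by (b).
\end{proof}

\subsection{From torsors to Brauer classes}

\begin{proposition}\label{prop:reduction}
Let $K$ be a non-archimedean local field or a global function field, and let $X$ be a torsor under a connected reductive $K$-group $G$. There exist an \'etale $K$-algebra $L$ and a class $\alpha\in\Br(L)$ such that $X(F)\neq\emptyset$ for every field $F/K$ with $\alpha_{L\otimes_KF}=0$.
\end{proposition}

\begin{proof}
We first reduce the structure group to a torus, by a standard argument. For a maximal torus $T\subset G$, let $T^{\ssc}$ be its preimage in the simply connected cover of the derived group. Over the fields in question, the abelianization map $H^1(K,G)\to H^1(K,T^{\ssc}\to T)$ is bijective; see \cite[Chapter 6]{BK}. So $X$ comes from $H^1(K,T)$ if and only if its image in $H^2(K,T^{\ssc})$ vanishes.

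If $K$ is local, we choose $T$ with $T^{\ssc}$ anisotropic \cite[\S2.4]{DeBacker}. Then $H^2(K,T^{\ssc})=0$ by Tate--Nakayama duality.

If $K$ is global, let $\Sigma$ be a non-empty finite set of places outside which $X$ is locally trivial. The variety of maximal tori is rational \cite[XIV.6.1]{SGA3}, and the $G(K_v)$-orbits on its $K_v$-points are open. By weak approximation we can choose $T$ with $T^{\ssc}$ anisotropic at each $v\in\Sigma$. The obstruction then lies in $\Sha^2(K,T^{\ssc})$, which is dual to $\Sha^1(K,\Lambda)$, where $\Lambda$ is the character lattice of $T^{\ssc}$. For $v\in\Sigma$ we have $\Lambda^{\Gamma_{K_v}}=0$, so the restriction map
\[
H^1(K,\Lambda)=(\Lambda\otimes\bQ/\bZ)^{\Gamma_K}\longrightarrow(\Lambda\otimes\bQ/\bZ)^{\Gamma_{K_v}}=H^1(K_v,\Lambda)
\]
is injective. Hence the obstruction vanishes.

We may now assume that $G=T$ is a torus. Choose exact sequences of tori
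\[
1\to S\to P\to T\to1,\qquad 1\to S'\to R_{L/K}\Gm\to S\to1,
\]
with $P$ quasi-trivial and $L$ \'etale. The field $K$ has strict cohomological dimension $2$, so $H^3(K,S')=0$. The image of $X$ in $H^2(K,S)$ therefore lifts to some $\alpha\in\Br(L)$. This $\alpha$ has the required property, since $H^1(F,T)\to H^2(F,S)$ is injective for every field $F/K$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
Let $k'$ be the splitting field of $L$, and put $e\coloneqq2p[k':k]$. By class field theory $\Br(L)$ is divisible, so $\alpha=e\beta$ for some $\beta\in\Br(L)$. Let $\Sigma$ be the finite set of places of $k$ lying below a place where $\beta$ is nonzero. Choose two further places $v_1$ and $v_2$, with $v_1$ unramified in $k'$.

Let $n_0$ be the order of $\beta$ multiplied by $[L:k]!$. By weak approximation there is $u_0\in L^\times$ such that $v(N_{L_w/k_v}u_0)/n_0=\inv_w(\beta)$ in $\bQ/\bZ$ whenever $w\mid v\in\Sigma$. Choose $r$ large enough for Lemma~\ref{lem:additive} to apply to both $u_0$ and $u_0^{-1}$. Put $u\coloneqq u_0^{p^r}$ and $n\coloneqq p^rn_0$. Then
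\begin{equation}\label{eq:u}
\tfrac1n\,v(N_{L_w/k_v}u)=\inv_w(\beta)\qquad\text{for $w\mid v\in\Sigma$}.
\end{equation}
Moreover, we have additive polynomials $a_1,a_2\in k[\tau]$ with nonzero linear terms, and $f_1,f_2\in L[\tau]$, such that $f_1^p-f_1=a_1u$ and $f_2^p-f_2=a_2u^{-1}$.

For parameters $\tau_1,\tau_2$, set
\[
\lambda=a_1(\tau_1),\qquad \mu=a_2(\tau_2),\qquad q=\lambda\mu,\qquad
P=\bigl(\lambda u,\ \mu u^{-1},\ f_1(\tau_1)+f_2(\tau_2)\bigr).
\]
The point $P$ satisfies \eqref{eq:curve}. We choose $(\tau_1,\tau_2)\in k^2$ so that:
\begin{itemize}
\item[(i)] for $v\in\Sigma$, the integers $v(\lambda)$ and $v(\mu)$ are positive multiples of $n$, and the three coordinates of $P$ have positive valuation at every $w\mid v$;
\item[(ii)] $v_1(q)=-1$;
\item[(iii)] $v_2(q)=1$.
\end{itemize}
Each condition is open at the place concerned, and each can be met locally. Indeed, $a_1$ and $a_2$ are local analytic isomorphisms at $0$, which gives (i) for suitable small $\tau_1,\tau_2$. For (ii) and (iii), take $\tau_1$ so large that $\mu$ is required to be small, and then solve for $\tau_2$. Weak approximation now gives a global choice.

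Let $A\coloneqq A_q$. For $i\in\bF_p$, put $D_i\coloneqq\pi(\sigma^iP-O)\in A(L)$. We view $D=(D_i)_i$ as a point of $A$ over $L'\coloneqq\prod_{i\in\bF_p}L$, an algebra whose splitting field is again $k'$. We have $(\sigma+\sigma^{-1})D_i=D_{i+1}+D_{i-1}$, so the conjugates of $D$ generate an $\cO$-submodule of $A(k')$.

Condition (ii) and Lemma~\ref{lem:inertia} give hypothesis (a) of Proposition~\ref{prop:sha-bound}, because the inertia group at $v_1$ is contained in $\Gamma_{k'}$. Condition (iii) and Lemma~\ref{lem:p-torsion} give hypothesis (b). Thus $e$ kills $\Sha^1(k,M(D,n))$.

For $v\in\Sigma$, apply Lemma~\ref{lem:character} with $c_1=1$, $c_0=-1$ and all other $c_i=0$. By (i), $n$ divides $v(q)$, so $\chi/n$ restricts to a continuous character $\chi_v\colon A(k_v)\to\frac1n\bZ/\bZ$. At a place $w\mid v$, the point $\sigma^iP$ reduces to the node $z=i$ and has $x$-coordinate $\lambda u$. The point $\iota\sigma^iP$ reduces to the node $z=-i$ and has $x$-coordinate $-\mu u^{-1}$. Using (i) and \eqref{eq:u}, we get
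\[
\chi_v(\Tr_{L_w/k_v}D_i)=\varepsilon_i\inv_w(\beta),\qquad
\varepsilon_i\coloneqq\begin{cases}c_i&\text{if $p=2$,}\\ c_i-c_{-i}&\text{if $p$ is odd.}\end{cases}
\]
For $v\notin\Sigma$, put $\chi_v=0$. Then \eqref{eq:local-condition} holds for the class $(\varepsilon_i\beta)_i\in\Br(L')[n]$. By Proposition~\ref{prop:local-global}, some torsor under $A^\vee$ splits $(\varepsilon_ie\beta)_i$. Since $\varepsilon_1=1$, it splits $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reductive}]
Apply Theorem~\ref{thm:brauer} to the pair $(L,\alpha)$ given by Proposition~\ref{prop:reduction}.
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

By Theorem~\ref{thm:reductive}, we may assume throughout this section that $k$ is a global field of characteristic different from $2$ and $3$.

\subsection{\'Etale algebras of small degree}

The Brauer group of a number field with a real place is not divisible. For number fields we therefore need the following exact form of Proposition~\ref{prop:sha-bound}. Let $E$ be an elliptic curve over $k$, let $D\in E(L)$, and let $n\geq2$ be invertible in $k$. We say that $M=M(D,n)$ has \emph{large image} if every automorphism of the group $M(\kbar)$ that acts with determinant $1$ on $E[n]$ and trivially on the quotient $(\bZ/n\bZ)^\Omega$ is induced by an element of $\Gamma_{k'}$.

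\begin{lemma}\label{lem:sha-zero}
If $M$ has large image, then $\Sha^1(k,M)=0$.
\end{lemma}

\begin{proof}
We have $\Sha^1(k,(\bZ/n\bZ)^\Omega)=\Sha^1(L,\bZ/n\bZ)=0$. So an element of $\Sha^1(k,M)$ comes from some $\eta\in H^1(k,E[n])$. The group $\SL_2(\bZ/n\bZ)$ spans $M_2(\bZ/n\bZ)$, so Lemma~\ref{lem:kummer} applies with $\cO=\bZ$. It gives $\eta=\sum a_\omega\nu_\omega$ over $F=k'(E[n])$, with $a_\omega\in\bZ/n\bZ$.

By hypothesis, the map $(\nu_\omega)_\omega\colon\Gamma_F\to E[n]^\Omega$ is surjective. Hence the vector $(a_\omega)$ is unique, and therefore $\Gamma_k$-invariant. Subtracting its image under the boundary map of \eqref{eq:M}, we may assume that $\eta\in H^1(\Gal(F/k),E[n])$.

The group $\SL(E[n])$ is a normal subgroup of $\Gal(F/k)$ with no nonzero invariants on $E[n]$. So it suffices to show that $\eta$ vanishes on $\SL(E[n])$. Fix a splitting of \eqref{eq:M} as a sequence of abstract groups. For $\gamma\in\SL(E[n])$, Chebotarev's theorem gives a place $v$ whose decomposition group acts on $M$ through the group generated by $(\gamma,1)$. The sequence \eqref{eq:M} splits over $k_v$, so $\eta_v=0$. Thus $\eta$ vanishes on $\langle\gamma\rangle$.

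We finish as in \cite[Lemma 4.10]{AAS}. Let $\gamma_1,\gamma_2$ be the two elementary matrices generating $\SL_2(\bZ/n\bZ)$, so that $(\gamma_1-1)(a,b)=(b,0)$ and $(\gamma_2-1)(a,b)=(0,a)$. A cocycle representing $\eta$ takes values $(b,0)$ at $\gamma_1$ and $(0,a)$ at $\gamma_2$, for some $a$ and $b$. On $\SL_2(\bZ/n\bZ)$ it is therefore the coboundary of $(a,b)$.
\end{proof}

\begin{proposition}\label{prop:seven}
Let $L$ be an \'etale $k$-algebra of degree $d\leq7$. Every $\alpha\in\Br(L)$ is split by a genus $1$ curve over $k$.
\end{proposition}

\begin{proof}
Put $e=1$ if $k$ is a number field, and $e=2p[k':k]$ if $k$ has characteristic $p$. Write $\alpha=e\beta$. Let $\Sigma$ be the set of places of $k$ lying below a place where $\beta$ is nonzero, and let $n$ be the order of $\beta$ multiplied by $2\cdot d!$. By weak approximation, choose $u\in L^\times$ with the following properties. It satisfies \eqref{eq:u} at the finite places above $\Sigma$. At a real place $w$ above $\Sigma$, it is negative exactly when $\inv_w(\beta)\neq0$. Its $d$ conjugates are distinct and different from $1$.

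\emph{The parameter space.} Let $C_0\subset\bP^2$ be the nodal cubic $y^2+xy=x^3$, with origin $O=[0:1:0]$. Its smooth locus is identified with $\Gm$ by $t\mapsto(t/(1-t)^2,t^2/(1-t)^3)$. Thus $u$ gives a point $P_0\in C_0(L)$. Let $B$ be the $k$-variety of pairs $(C,P)$, where $C$ is a plane cubic through $O$ and $P$ is a point of $R_{L/k}C_L$. Let $b_0=(C_0,P_0)$.

Any $d+1\leq8$ distinct smooth points of $C_0$ impose independent conditions on cubics, because a line bundle of positive degree on $C_0$ has no $H^1$. Near $b_0$, therefore, $B$ is the projectivization of a vector bundle on an open subset of $R_{L/k}\bP^2$. We replace $B$ by a neighborhood of $b_0$ which is open in an affine space. Shrinking it further, we may assume that the cubics are geometrically integral, that $O$ and $P$ lie in their smooth loci, and that the family has a Weierstrass equation extending that of $C_0$. Let $B^\circ\subset B$ be the locus of smooth cubics. A point $b\in B^\circ(k)$ gives an elliptic curve $E$ and a point $D\in E(L)$.

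\emph{Local conditions.} Let $v$ be a finite or real place; we use Tate's uniformization \cite[Chapter V]{Silverman}. For $b\in B(k_v)$ near $b_0$, let $q(b)$ be the Tate parameter attached to the $j$-invariant of $C_b$, so that $q(b_0)=0$. An isomorphism from $C_b$ to the Tate curve with parameter $q(b)$ is given by a square root of the quotient of their invariants $c_6/c_4$. This quotient is $1$ at $b_0$. So such an isomorphism exists over $k_v$, depends continuously on $b$, and is the identity at $b_0$.

Tate's parametrization is analytic in $(t,q)$ near $(u,0)$, and at $q=0$ it is the open immersion written above. By the inverse function theorem, for $w\mid v$ the point $P$ has a Tate parameter $t_w(b)\in L_w^\times$ that tends to $u$ as $b\to b_0$. In addition, $q$ has nonzero differential at $b_0$. Indeed, $B$ is smooth over the space of cubics through $O$, and that space contains the smoothing $y^2+xy=x^3+\epsilon$.

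Consequently, for each $v\in\Sigma$ there is a non-empty open subset of $B^\circ(k_v)$ on which $E(k_v)=k_v^\times/q^{\bZ}$ and the following holds.
\begin{itemize}
\item[--] If $v$ is finite, then $n\mid v(q)$ and $w(t_w)=w(u)$ for all $w\mid v$. We put $\chi_v(t)=v(t)/n$.
\item[--] If $v$ is real, then $q>0$ and $t_w$ has the sign of $u$ for all real $w\mid v$. We let $\chi_v(t)$ be $0$ for $t>0$ and $1/2$ for $t<0$.
\end{itemize}
Traces on $E$ correspond to norms of Tate parameters. So, with $\chi_v=0$ for $v\notin\Sigma$, condition \eqref{eq:local-condition} holds for $\beta$.

In characteristic $p$ we also require, at one further place $v$, that $E$ be a Tate curve with $p\nmid v(q)$. Then $E(\kbar)[p^\infty]=0$ by Lemma~\ref{lem:p-torsion}.

\emph{The global choice.} Let $n'$ be the largest divisor of $n$ that is invertible in $k$. Geometrically, $B^\circ$ is a dense open subset of the $d$-fold fiber power of the universal smooth cubic through $O$. That universal family contains all Weierstrass cubics, so its geometric monodromy on $E[n']$ is $\SL_2(\bZ/n'\bZ)$ by \cite{Igusa}. On a fiber $E^d$, multiplication by $n'$ is a connected cover with group $E[n']^d$. Hence the geometric monodromy of $M(D,n')$ over $B^\circ$ contains all the automorphisms in the definition of large image.

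Hilbert's irreducibility theorem is compatible with approximation at finitely many places \cite[Lemma 3.4]{Geyer}. So there is $b\in B^\circ(k)$ that satisfies our local conditions and for which $M(D,n')$ has large image. Then $e$ kills $\Sha^1(k,M(D,n))$, by Lemma~\ref{lem:sha-zero} for number fields and by Proposition~\ref{prop:sha-bound} for function fields. Proposition~\ref{prop:local-global} gives an $E$-torsor splitting $e\beta=\alpha$.
\end{proof}

\subsection{Preliminaries on simple groups}

The next lemma is a form of the known fact that Tits algebras determine the Tits class; compare \cite{Garibaldi}.

\begin{lemma}\label{lem:center}
Let $\mu$ be a central subgroup of an absolutely almost simple simply connected $k$-group. There exist an \'etale $k$-algebra $L$ of degree at most $3$ and a homomorphism $\mu\to R_{L/k}\Gm$ such that $H^2(F,\mu)\to\Br(L\otimes_kF)$ is injective for every field $F/k$.
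\end{lemma}

\begin{proof}
By the classification, $\mu$ is one of the following: a group $\mu_m$, a form of $\mu_2\times\mu_2$, or the kernel of the norm $R_{K/k}\mu_m\to\mu_m$ for a separable quadratic extension $K/k$.

In the first case, take $L=k$. In the second, let $L$ be the cubic algebra of nontrivial characters of $\mu$; then $\mu$ is a direct factor of $R_{L/k}\mu_2$. In the third case with $m$ odd, $\mu$ is a direct factor of $R_{K/k}\mu_m$, and we take $L=K$.

In the third case with $m$ even, take $L=K\times k$ and the map $x\mapsto(x,x^{m/2})$. Let $U$ be the norm one torus of $K/k$. The map $y\mapsto(y\bar y,(y/\bar y)^{m/2})$ gives an exact sequence
\[
1\longrightarrow\mu\longrightarrow R_{K/k}\Gm\longrightarrow\Gm\times U\longrightarrow1.
\]
Hence the kernel of $H^2(F,\mu)\to\Br(K\otimes_kF)$ is $H^1(F,U)$, embedded by the boundary map of the $m$th power map of $U$. Pushing out along $x\mapsto x^{m/2}$ turns this into the boundary map of the squaring map of $U$. As a map to $\Br(F)$, the latter is the boundary map of $1\to\Gm\to R_{K/k}\Gm\to U\to1$, where the last arrow is $y\mapsto y/\bar y$. It is injective by Hilbert's Theorem 90.
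\end{proof}

\begin{theorem}[Colliot-Th\'el\`ene--Parimala--Suresh]\label{thm:rost}
Let $F$ be a field of characteristic different from $2$ and $3$ and of cohomological dimension at most $3$. Let $H$ be a quasi-split, absolutely almost simple, simply connected $F$-group, not of type $E_8$. The Rost invariant $H^1(F,H)\to H^3(F,\bQ/\bZ(2))$ is killed by $12$ and has trivial kernel.
\end{theorem}

\begin{proof}
For the order, see \cite{GMS}. For the kernel, see \cite[Theorem 5.3]{CPS} and, in positive characteristic, \cite[Theorem 3.5]{Hu}. The exceptional types rest on work of Chernousov, Garibaldi and Gille.
\end{proof}

\begin{theorem}[Kato]\label{thm:kato}
Let $C$ be a smooth geometrically integral curve over $k$, and let $m$ be invertible in $k$. The map $H^3(k(C),\bQ/\bZ(2))\to\prod_vH^3(k_v(C),\bQ/\bZ(2))$ is injective on $m$-torsion.
\end{theorem}

\begin{proof}
See \cite[Theorem 0.8]{Kato} and \cite[Theorem 0.1]{Jannsen}.
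\end{proof}

\begin{corollary}\label{cor:trivial}
Let $C$ be a genus $1$ curve over $k$ with $C(k_v)=\emptyset$ for every real place $v$, and put $F=k(C)$. Let $H=H^{\ssc}/\mu$ be a quasi-split absolutely almost simple $F$-group, not of type $E_8$. Let $X$ be an $H$-torsor whose class in $H^2(F,\mu)$ vanishes and which is trivial over $k_v(C)$ for every finite place $v$. Then $X$ is trivial.
\end{corollary}

\begin{proof}
The field $F$ has no orderings, so its cohomological dimension is at most $3$. Likewise, $k_v(C)$ has cohomological dimension at most $1$ for archimedean $v$.

Lift $X$ to an $H^{\ssc}$-torsor $\widetilde X$. For finite $v$, the torsor $\widetilde X$ over $k_v(C)$ comes from a $\mu$-torsor. It is therefore trivial, because $\mu$ lies in a quasi-trivial maximal torus of $H^{\ssc}$. So the Rost invariant of $\widetilde X$ vanishes over $k_v(C)$ for all $v$. By Theorems~\ref{thm:kato} and~\ref{thm:rost}, $\widetilde X$ is trivial.
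\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $X$ be a $G$-torsor. Let $G_0$ be the adjoint group of the quasi-split inner form of $G$, and let $X_0$ be a $G_0$-torsor that twists this form into $G$. Write $G=G^{\ssc}/\mu$ and $G_0=G_0^{\ssc}/\mu_0$. The torsors $X$ and $X_0$ have boundary classes $\gamma\in H^2(k,\mu)$ and $\gamma_0\in H^2(k,\mu_0)$. Lemma~\ref{lem:center} turns these into classes $\alpha\in\Br(L)$ and $\alpha_0\in\Br(L_0)$, where $L$ and $L_0$ have degree at most $3$.

Let $\Sigma$ be the finite set of finite places at which $X\times X_0$ is nontrivial. For $v\in\Sigma$, apply Proposition~\ref{prop:reduction} to $X\times X_0$ over $k_v$, obtaining an \'etale $k_v$-algebra $L^{(v)}$ and a class $\alpha^{(v)}\in\Br(L^{(v)})$. Choose $\beta\in\Br(k)$ which is nonzero at every real place, and whose order at each $v\in\Sigma$ is divisible by $[L^{(v)}:k_v]!$ times the order of $\alpha^{(v)}$. On each factor of $L^{(v)}$, the class $\alpha^{(v)}$ is then a multiple of $\beta$. So every extension of $k_v$ that splits $\beta$ also splits $X$ and $X_0$.

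The algebra $L\times L_0\times k$ has degree at most $7$. By Proposition~\ref{prop:seven}, there is a genus $1$ curve $C$ splitting $(\alpha,\alpha_0,\beta)$. Put $F=k(C)$. Then:
\begin{itemize}
\item[(i)] $\gamma$ and $\gamma_0$ vanish over $F$, by Lemma~\ref{lem:center};
\item[(ii)] $X$ and $X_0$ are trivial over $k_v(C)$ for every finite place $v$;
\item[(iii)] $C$ has no points over any real completion, since it splits $\beta$.
\end{itemize}

Suppose that $G$ is not of type $E_8$. Corollary~\ref{cor:trivial} shows that $X_0$ is trivial over $F$, so $G_F$ is quasi-split. A second application, now to $G_F$, shows that $X$ is trivial over $F$.

Suppose finally that $G$ has type $E_8$. Then $G_0$ is split, simply connected, and equal to its own automorphism group. It contains the split group $G_2\times F_4$, and the induced map on $H^1$ is the Tits construction. Over the real numbers this construction produces all three forms of $E_8$; see \cite{Jacobson}. For a simply connected group $H$, the map $H^1(k,H)\to\prod_{v\text{ real}}H^1(k_v,H)$ is bijective by the theorem of Kneser, Harder and Chernousov. Hence $H^1(k,G_2\times F_4)\to H^1(k,G_0)$ is surjective.

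Torsors under $G_2$ and $F_4$ are trivial at every finite place, so by (iii) and Corollary~\ref{cor:trivial} they are trivial over $F$. Thus every $k$-group of type $E_8$ splits over $F$. This applies both to $G$ and to its twist by $X$. Since $G$ is its own automorphism group, $X$ is trivial over $F$.
\end{proof}

\end{document}
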